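\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\ol}{\overline}
\newcommand{\on}{\operatorname}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ev}{\on{ev}}

\begin{document}

\title{Frobenius elements and a converse to Weil's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that Frobenius elements are characterized by their eigenvalues. Let $U$ be a connected affine scheme over $\F_q$, and let $\ga\in\pi_1(U)$ lift the Frobenius of $\F_q$. Suppose that on the Tate modules of every abelian scheme over $U$ the characteristic polynomial of $\ga$ has integer coefficients, independent of $\ell$, and roots of absolute value $\sqrt q$. Then $\ga$ is the Frobenius of a rational point of $U$. Thus the section conjecture, which is false over finite fields, holds for the sections of affine schemes that obey Weil's theorem.

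The same criterion recognizes Frobenius elements over number fields. For an affine curve over $\F_q$ it shows that the Frobenius classes are the only classes of positive degree to which the Langlands correspondence attaches Satake parameters with the usual bounds.

The proof applies the passage from sheaves to functions with $\ga$ in place of the Frobenius, and reduces the theorem to a statement about points, lines and planes in a finite projective space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The Langlands conjecture for a curve over $\F_q$, in the form studied by Frenkel, Gaitsgory, Kazhdan and Vilonen \cite{FGKV}, matches $\ell$--adic local systems with automorphic functions. The two sides are compared through the Frobenius classes, whose eigenvalues have to agree with the Satake parameters. The conjecture was proved by Drinfeld \cite{Dr} in rank two and by L.~Lafforgue \cite{Laf} in general. The geometric construction examined in \cite{FGKV} was completed in \cite{FGV,Ga}; for other groups see \cite{GR}.

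One consequence, predicted by Deligne (\cite{De}, 1.2.10), is that Frobenius elements have special arithmetic properties in \emph{every} irreducible local system with determinant of finite order. Their eigenvalues are algebraic, do not depend on $\ell$, have complex absolute value $1$, and have controlled denominators. For Tate modules of abelian schemes the corresponding facts are Weil's theorem \cite{W}.

\subsection{} A local system can be evaluated at any element of the fundamental group, and the Frobenius classes form only a countable set. It is therefore natural to ask whether any other element has these properties. Our main result, Theorem~\ref{main}, says that there is none, and that it suffices to test abelian schemes. It applies to affine schemes of any dimension over a finite field, and also to number fields. In the latter case one need not even assume that $q$ is a prime power: this is part of the conclusion.

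\subsection{} Recognizing Frobenius elements is a basic problem of anabelian geometry. Neukirch \cite{N} recognizes decomposition groups by their Galois cohomology. Over a finite field, Grothendieck's section conjecture would say that every lift of the Frobenius to the fundamental group of a hyperbolic curve comes from a rational point or a cusp. This is false, see \cite{St}, Ch.~15. The closest result to ours that we know is Tamagawa's criterion \cite{T}: a section is geometric if and only if all the covers to which it lifts have rational points on their compactifications, which can be read off from their Lefschetz numbers. That criterion concerns the cohomology of the covers. Ours concerns the eigenvalues of the element itself, and assumes no positivity.

\subsection{} Here is the idea of the proof. Kummer theory assigns to a unit $f$ a ``value'' $\ev(f)$ at $\ga$, which is multiplicative in $f$. We have to show that it is additive, and the essential case is
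$$\ev(t-1)=\ev(t)-1.$$
Consider the line $\{(x:x-1:x-t:1)\}$ in $\Pro^3$. The multiplicative Fourier coefficients of its characteristic function are traces of Frobenius on local systems of rank two in the variable $t$. Replacing the Frobenius by a power of $\ga$, of norm $Q$, and inverting the Fourier transform, we obtain a function $b$ on $\Pro^3(\F_Q)$. Independence of $\ell$ forces $b$ to take integer values. The Riemann hypothesis then confines its support to $4Q$ points. Moreover $b$, like a true line, is essentially its own Radon transform. These facts force $b$ to be concentrated on a line, and additivity follows from the equations of this line.

Several ingredients have precedents. Jacobi sums were evaluated at arbitrary Galois elements by Ihara \cite{I} and Anderson \cite{An}, and an $\ell$--adic hypergeometric function was studied by Furusho \cite{Fu}. The self-duality of $b$ is a form of Euler's transformation for hypergeometric sums \cite{Gr}. Our recovery of a finite field from Jacobi sums in Sect.~\ref{field} is in the spirit of O'Desky \cite{O}. The general position argument in Sect.~\ref{deduce} is of the kind used for rings with many units \cite{NS}.

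\subsection{} The method needs non-constant units on \'etale covers. It does not apply to complete curves, that is, to the everywhere unramified setting of \cite{FGKV}: at least one point has to be removed. We leave the complete case as Conjecture~\ref{complete}.

\subsection{} The paper is organized as follows.

In Sect.~2 we state the main theorem and show that its hypothesis passes to \'etale covers.

In Sect.~3 we reduce the theorem to Proposition~\ref{key}, a statement about the line with three points removed.

In Sect.~4 we construct the function $b$ and reduce Proposition~\ref{key} to a statement in finite geometry, which is proved in Sect.~5.

In Sect.~6 we interpret the theorem in terms of automorphic forms.

In Sect.~7 we discuss complete curves and another open problem.

\section{Background and the main theorem}

\subsection{The universal cover}
Fix an integer $q\geq 2$ and a non-zero commutative ring $R$ with connected spectrum, \emph{such that $q$ lies in the Jacobson radical of $R$}. Every integer prime to $q$ is then invertible in $R$. The letter $\ell$ always denotes a prime not dividing $q$.

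Let $A$ be a universal cover of $R$. Thus $A$ is a filtered union of connected finite \'etale $R$--algebras, and every finite \'etale $A$--algebra is a product of copies of $A$. The fundamental group is the profinite group $\pi=\on{Aut}(A/R)$. Since $A$ is integral over $R$, its Jacobson radical contains $q$.

For $N$ prime to $q$ the group $\mu_N$ of $N$th roots of unity in $A$ is cyclic of order $N$, and the difference of two distinct elements of $\mu_N$ is a unit. Let $\mu$ be the union of these groups. For an abelian scheme $B$ we write $V_\ell B$ for the rational Tate module.

\subsection{Main theorem}
We call $\ga\in\pi$ a \emph{Frobenius element of norm $q$} if $q$ is a prime power and there is a ring homomorphism $e:A\to\ol\F_q$ such that
$$e(\ga a)=e(a)^q,\qquad a\in A.$$
In this case $e$ restricts to a point $R\to\F_q$, and $\ga$ is the arithmetic Frobenius of this point.

We call $\ga\in\pi$ a \emph{Weil element of norm $q$} if it satisfies the following two conditions:
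\begin{itemize}
\item[(W1)] $\ga(\zeta)=\zeta^q$ for all $\zeta\in\mu$;
\item[(W2)] for every abelian scheme $B$ over $R$, the characteristic polynomial of $\ga$ on $V_\ell B$ has integer coefficients, does not depend on $\ell$, and has all its complex roots of absolute value $\sqrt q$.
\end{itemize}

\begin{thm}\label{main}
An element of $\pi$ is a Weil element of norm $q$ if and only if it is a Frobenius element of norm $q$.
\end{thm}

If $\ga$ is a Frobenius element, then $e$ is injective on $\mu$, which gives (W1). Also $e$ identifies $V_\ell B$ with the Tate module of an abelian variety over $\F_q$, so (W2) is Weil's theorem \cite{W}. The converse is proved in Sects.~3--5.

\subsection{Two special cases}
If $R$ is an $\F_q$--algebra, then $\mu=\ol\F_q^{\,\times}$, and (W1) says that $\ga$ lifts the Frobenius of $\F_q$.

\begin{cor}
Let $U$ be a connected affine scheme over $\F_q$. A continuous section of $\pi_1(U)\to\on{Gal}(\ol\F_q/\F_q)$ comes from a point of $U(\F_q)$ if and only if the image of the Frobenius satisfies {\em (W2)}.
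\end{cor}

Next let $K$ be a number field, and let $R$ be obtained from its ring of integers by inverting all integers prime to $q$. Then $\pi=\on{Gal}(K'/K)$, where $K'$ is the maximal extension of $K$ unramified at the places dividing $q$.

\begin{cor}
Suppose that $\ga\in\on{Gal}(K'/K)$ satisfies {\em (W1)}, and satisfies {\em (W2)} for all abelian varieties over $K$ with good reduction at the places dividing $q$. Then $q=(Nv)^r$ for a place $v$ of $K$, and $\ga$ is the $r$th power of the Frobenius at a place of $K'$ above $v$.
\end{cor}

\subsection{Passage to covers}
From now until the end of Sect.~4, $\ga$ is a Weil element of norm $q$.

\begin{lem}\label{covers}
Let $m\geq1$, let $R'\subset A$ be a finite \'etale $R$--algebra fixed pointwise by $\delta=\ga^m$, and let $B$ be a projective abelian scheme over $R'$. Then the eigenvalues of $\delta$ on $V_\ell B$ are algebraic integers, all of whose conjugates have absolute value $q^{m/2}$. Their sum is a rational integer independent of $\ell$.
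\end{lem}

\begin{proof}
Clearly $\delta$ is a Weil element of norm $q^m$. Let $H=\on{Aut}(A/R')$. For an open subgroup $H'\subset H$, the representation $\on{Ind}_{H'}^{\pi}V_\ell B$ is the Tate module of an abelian scheme over $R$, namely of a Weil restriction. Taking $H'=H$, we obtain the statement about eigenvalues. It remains to show that the trace is rational and independent of $\ell$.

Let $\Gamma$ be the closed subgroup generated by $\delta$, and let $Z$ be the centralizer of $\delta$ in $\p i$.
The residue of $q^m$ modulo $q^{mr}-1$ has order $r$, for every $r\geq 1$. Hence by (W1) the group $\Gamma$ embeds into the abelian group $\on{Aut}(\mu)$. Therefore $g^{-1}\delta g\in\Gamma$ implies $g\in Z$. It follows that the closed sets
$$Z(H')=\{g\in\pi\mid g^{-1}\delta g\in H'\},\qquad \Gamma\subset H'\subset H,\quad H'\text{ open},$$
have intersection $Z$. By compactness, one of them is contained in the open set $ZH$. For this $H'$ and every $g\in Z(H')$, the element $g^{-1}\delta g$ is conjugate to $\delta$ in $H$. The formula for an induced character now gives
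$$\on{Tr}(\delta,\on{Ind}_{H'}^{\pi}V_\ell B)=|Z(H')/H'|\cdot\on{Tr}(\delta,V_\ell B).$$
The first factor on the right is a positive integer independent of $\ell$, and the lemma follows.
\end{proof}

\section{Reduction to the line with three points removed}

\subsection{The values of units}
Let $f\in A^\times$. Choose $m\geq1$ such that $\delta=\ga^m$ fixes $f$, put $Q=q^m$, and choose $y\in A$ with $y^{Q-1}=f$. Set
\begin{equation}\label{ev}
\ev(f)=\delta(y)/y\in\mu_{Q-1}.
\end{equation}
If $\ga$ is a Frobenius element, this is the Teichm\"uller representative of $e(f)$.

\begin{lem}\label{kummer}
Formula \eqref{ev} defines a homomorphism $\ev:A^\times\to\mu$. It is the identity on $\mu$, and $\ev(\ga f)=\ev(f)^q$.
\end{lem}

\begin{proof}
The choice of $y$ is immaterial, because $\delta$ fixes $\mu_{Q-1}$. Let us replace $m$ by $mr$. If $z^{Q^r-1}=f$, then $\delta(z)=\zeta z$ with $\zeta\in\mu$. Put $s=1+Q+\dots+Q^{r-1}$. By (W1) we have $\delta^r(z)/z=\zeta^s$. On the other hand, we may take $y=z^s$, and then $\delta(y)/y=\zeta^s$ as well. So $\ev$ is well defined, and it is evidently multiplicative. If $f\in\mu$, then $y\in\mu$ and $\delta(y)/y=y^{Q-1}=f$. The last assertion is obtained by applying $\ga$ to \eqref{ev}.
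\end{proof}

The main step in the proof of Theorem~\ref{main} is the following.

\begin{prop}\label{key}
There is an absolute constant $Q_0$ with the following property. If $Q=q^m\geq Q_0$, then the multiplicative monoid $\mu_{Q-1}\cup\{0\}$ has a structure of a field, with addition $\oplus$ and subtraction $\ominus$, such that $\ev(-1)=\ominus1$ and
$$\ev(t-1)=\ev(t)\ominus1$$
for every $t\in A$ fixed by $\ga^m$ for which $t$ and $t-1$ are units.
\end{prop}

\subsection{Derivation of Theorem~\ref{main}}\label{deduce}
Let us assume Proposition~\ref{key}. Applying it to $t=\zeta/\zeta'$, where $\zeta,\zeta'\in\mu_{Q-1}$ are distinct, we find that $\zeta\ominus\zeta'=\ev(\zeta-\zeta')$. Hence the field structures for different $m$ are compatible. They make $\mu\cup\{0\}$ into a field, which is the union of its subfields of order $q^m$. So $q$ is a prime power, and this field is an algebraic closure $\ol\F_q$ of $\F_q$. Taking $t=(f+g)/g$, we obtain
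\begin{equation}\label{add}
\ev(f+g)=\ev(f)\oplus\ev(g)\qquad\text{if } f,\ g,\ f+g\in A^\times.
\end{equation}

\begin{lem}\label{units}
For any $a_1,\dots,a_r\in A$ there is a unit $c$ such that all $c-a_i$ are units.
\end{lem}

\begin{proof}
Put $h(T)=\prod(T-a_i)$ and $P(T)=Th(T)^q-1$. The algebra $A'=A[T]/(P)$ is free of finite positive rank over $A$, so $q$ lies in its Jacobson radical. The elements $T$ and $h$ are invertible in $A'$, and so is $P'\equiv h^q \pmod q$. Thus $A'$ is \'etale, and $P$ has a root $c\in A$.
\end{proof}

In particular, every $a\in A$ is a sum of two units, $a=(a-c)+c$. Put
$$e(a)=\ev(a-c)\oplus\ev(c).$$
This does not depend on $c$. Indeed, let $c'$ be another choice, and take a unit $d$ such that $d-a$, $d-c$ and $d-c'$ are units. By \eqref{add},
$$\ev(a-c)\oplus\ev(c)=\ev(a-d)\oplus\ev(d-c)\oplus\ev(c)=\ev(a-d)\oplus\ev(d),$$
and likewise for $c'$. Again by \eqref{add}, $e$ agrees with $\ev$ on $A^\times$.

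Given $a,a'\in A$, choose a unit $c$ such that $a-c$ and $a'+c$ are units. Since $\ev(c)\oplus\ev(-c)=0$, we have
$$e(a+a')=\ev(a-c)\oplus\ev(a'+c)=e(a)\oplus e(a').$$
It is clear from the definition that $e(fa)=e(f)e(a)$ when $f$ is a unit. As the units generate $A$ additively, $e:A\to\ol\F_q$ is a ring homomorphism. The homomorphisms $e\circ\ga$ and $e^q$ agree on units by Lemma~\ref{kummer}, so they are equal. Hence $\ga$ is a Frobenius element.\qed

\section{The functions attached to a Weil element}

In this section we fix $m$ and $t$ as in Proposition~\ref{key}, and write
$$\delta=\ga^m,\qquad Q=q^m,\qquad N=Q-1,\qquad G=\mu_N,$$
$$u=\ev(t),\qquad v=\ev(t-1),\qquad \ep=\ev(-1).$$
Let $T_k$ be the quotient of $G^k$ by the diagonal subgroup.

\subsection{Counting functions}\label{counting}
Let $\Z[\zeta_N]$ be the ring of cyclotomic integers, and put
$$\Lambda=\Z[\zeta_N][\tau,\,1/(N\tau(\tau-1))].$$
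Choose a finite \'etale $R$--algebra $R'\subset A$ which is fixed by $\delta$ and contains $G$ and $t$. Send $\zeta_N$ to a generator of $G$ and $\tau$ to $t$. We obtain homomorphisms $\Lambda[1/\ell]\to R'$, and we identify $G$ with the group of $N$th roots of unity in $\Lambda$.

Let $F$ be the residue field of a closed point of $\on{Spec}\Lambda$, and put $n_F=(|F|-1)/N$. The \emph{symbol} of $x\in F^\times$ is the element $x^{n_F}\in G$. A point of $\Pro^{k-1}(F)$ with non-zero coordinates has a symbol in $T_k$. For a closed subscheme $Y\subset\Pro^{k-1}_\Lambda$ and $a\in T_k$, denote by $[Y]_F(a)$ the number of points of $Y(F)$ with non-zero coordinates and with symbol $a$.

We will use the hyperplanes $S_k\subset\Pro^{k-1}$, $k=3,4$, on which the sum of the coordinates vanishes, and the line $L\subset\Pro^3$ which is the closure of
$$\{(x:x-1:x-\tau:1)\}.$$
The line $L$ meets the four coordinate planes at the points
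$$P_0=(0:-1:-\tau:1),\qquad P_1=(1:0:1-\tau:1),$$
$$P_2=(\tau:\tau-1:0:1),\qquad P_3=(1:1:1:0).$$

Fix $\ell$. By the Chebotarev theorem for normal schemes of finite type over $\Z$ \cite{Se}, there is a sequence of closed points of $\on{Spec}\Lambda[1/\ell]$ whose arithmetic Frobenius elements, suitably conjugated, converge to the image of $\delta$. We write $F\to\delta$ for the limit along the sequence of their residue fields. By (W1) and \eqref{ev}:
\begin{itemize}
\item $|F|\to Q$ and $n_F\to1$ in $\Z_\ell$;
\item the symbol in $F$ of a unit $f$ of $\Lambda$ is eventually equal to $\ev(f)$.
\end{itemize}
In particular, the symbols of $\tau$, $\tau-1$, $-1$ and $\zeta\in G$ are eventually $u$, $v$, $\ep$ and $\zeta$.

\begin{prop}\label{limit}
Let $Y\subset\Pro^{k-1}$ be one of the lines $S_3$ $(k=3)$ and $L$ $(k=4)$. As $F\to\delta$, the functions $[Y]_F$ converge $\ell$--adically to a function
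$$[Y]:T_k\to\Z$$
which is independent of $\ell$. For every non-trivial complex character $\chi$ of $T_k$,
\begin{equation}\label{bound}
\Big|\sum_{a\in T_k}[Y](a)\chi(a)\Big|\leq(k-2)\sqrt Q.
\end{equation}
The function $[S_3]$ does not depend on $t$.
\end{prop}

\begin{proof}
For $a\in G^k$, let $C_a\subset\Pro^{k-1}_\Lambda$ be the preimage of $Y$ under the map $(X_i)\mapsto(a_iX_i^N)$. The line $Y$ meets the coordinate hyperplanes transversally in $k$ disjoint sections, and $N$ is invertible. Hence $C_a$ is a smooth projective curve over $\Lambda$. Its geometric fibers are complete intersections, so they are connected. The closed subscheme $D_a\subset C_a$ on which some coordinate vanishes is finite \'etale over $\Lambda$. Let $Y^\circ\subset Y$ be the complement of the $k$ sections. Then $C_a-D_a$ is a $T_k$--torsor over $Y^\circ$.

Let $J_a$ be the Jacobian of $C_a$. Once the symbol of each element of $G$ is that element itself, we have
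$$N^{k-1}[Y]_F(a)=|(C_a-D_a)(F)|=1+|F|-\on{Tr}(\on{Fr}_F,V_\ell J_a)-|D_a(F)|.$$
The right hand side converges to
$$1+Q-\on{Tr}(\delta,V_\ell J_a)-|D_a(A)^\delta|.$$
By Lemma~\ref{covers} this is an integer independent of $\ell$. For $Y=S_3$ it does not involve $t$. So $[Y](a)$ is a rational number independent of $\ell$, whose denominator divides $N^{k-1}$. Being an $\ell$--adic limit of integers, it lies in $\Z_\ell$ for every $\ell\nmid q$. This includes all primes dividing $N$. Therefore $[Y](a)\in\Z$.

Now view $\chi$ as a character with values in $\ol\Q_\ell$. It defines a Kummer sheaf $\mathcal L_\chi$ on $Y^\circ$, which is tame and non-constant on each geometric fiber. Hence its compactly supported cohomology on such a fiber lies in degree $1$ and has dimension $k-2$. By the trace formula, $-\sum_a[Y]_F(a)\chi(a)$ is the trace of $\on{Fr}_F^{-1}$ on $H^1_c(Y^\circ,\mathcal L_\chi)$. As a lisse sheaf on $\on{Spec}\Lambda[1/\ell]$, this space is a direct summand of $H^1_c(C_1-D_1,\ol\Q_\ell)$. The latter is an extension of the dual of $V_\ell J_1\otimes\ol\Q_\ell$ by a sheaf with finite monodromy. By Lemma~\ref{covers}, the eigenvalues of $\delta^{-1}$ on it are algebraic numbers whose conjugates have absolute value at most $\sqrt Q$. Passing to the limit, we obtain \eqref{bound}.
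\end{proof}

Every polynomial identity among the counting functions now yields an identity among their limits.

\subsection{The field}\label{field}
Put $\rho_3=[S_3]$. We regard it as a symmetric function on $G^3$, invariant under scaling. The projection forgetting the last coordinate maps the points of $S_3(F)$ with non-zero coordinates bijectively onto the points of $\Pro^1(F)$ with non-zero coordinates other than $(1:-1)$. In the limit this gives
\begin{equation}\label{marg3}
\sum_{z\in G}\rho_3(x,y,z)=
\begin{cases}1,& y\neq\ep x,\\ 0,& y=\ep x.\end{cases}
\end{equation}

\begin{lem}\label{01}
The function $\rho_3$ takes only the values $0$ and $1$.
\end{lem}

\begin{proof}
A character of $T_3$ is a triple of characters of $G$ with trivial product. By \eqref{marg3} and symmetry, the Fourier coefficient of $\rho_3$ equals $N-1$ at the trivial character, and has absolute value $1$ at the $3(N-1)$ characters with exactly one trivial component. To the remaining $(N-1)(N-2)$ characters we apply \eqref{bound}. The Parseval formula gives
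$$\sum_{T_3}\rho_3^2\leq\frac{(N-1)^2+3(N-1)+(N-1)(N-2)(N+1)}{N^2}=N-1=\sum_{T_3}\rho_3.$$
Since $\rho_3$ takes integer values, the lemma follows.
\end{proof}

Define an operation $\oplus$ on $\F=G\cup\{0\}$, with neutral element $0$, as follows. For $x\in G$ put $x\oplus\ep x=0$. If $x,y\in G$ and $y\neq\ep x$, then by \eqref{marg3} and Lemma~\ref{01} there is a unique $z\in G$ with $\rho_3(x,y,z)=1$, and we put $x\oplus y=\ep z$.

\begin{lem}\label{isfield}
With this addition $\F$ is a field, and $\ep=\ominus1$. For $k=3,4$, the limit $\rho_k$ of $[S_k]_F$ is the characteristic function of the set of points of $T_k$ whose coordinates have sum zero in $\F$.
\end{lem}

\begin{proof}
The only field axiom which is not immediate is the associativity of $\oplus$. Let us sort the points of $S_4(F)$ according to whether the sum of the first two coordinates vanishes. We obtain
$$[S_4]_F(x,y,z,w)=\sum_{s\in G}[S_3]_F(x,y,s)\,[S_3]_F(\ep s,z,w)+n_F\cdot\mathbf 1_{y=\ep x}\mathbf 1_{w=\ep z}.$$
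Hence the limit $\rho_4$ exists, and it is the characteristic function of the relation
$$x\oplus y=\ep(z\oplus w)$$
on $G^4$. This relation is equivalent to $(x\oplus y)\oplus z=\ep w$. Indeed, if $x\oplus y=0$, both say that $z=\ep w$; otherwise both say that $\rho_3(x\oplus y,z,w)=1$.

But $\rho_4$ is a limit of symmetric functions. Therefore, for each $w\in G$, the condition $(x\oplus y)\oplus z=\ep w$ is symmetric in $x,y,z\in G$. So the element $(x\oplus y)\oplus z$ itself is symmetric in $x,y,z$, and $\oplus$ is associative.
\end{proof}

From now on we write $+$ and $-$ for the operations of $\F$. We identify $T_k$ with the set of points of $\Pro^{k-1}(\F)$ with non-zero coordinates.

\subsection{The function $b$}\label{b}
Put $b=[L]$, extended by zero from $T_4$ to $\Pro^3(\F)$. For $Z\subset\Pro^3(\F)$ write $b(Z)=\sum_{a\in Z}b(a)$. Let $E_j$, $0\leq j\leq3$, be the point whose only non-zero coordinate is the $j$th one. Consider the planes $H_j\ni E_j$ given by
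\begin{equation}\label{planes}
\begin{aligned}
H_0&:\ a_1-a_2=va_3,&\qquad H_1&:\ a_0-a_2=ua_3,\\
H_2&:\ a_0-a_1=a_3,& H_3&:\ va_0-ua_1+a_2=0.
\end{aligned}
\end{equation}

\begin{lem}\label{margins}
We have $b(T_4)=Q-3$ and $b(H_j)\in\{Q-2,Q-3\}$. If $H\neq H_j$ is a plane through $E_j$, then $|b(H)|\leq1$.
\end{lem}

\begin{proof}
The line $L$ satisfies the equations \eqref{planes} with $\tau$ and $\tau-1$ in place of $u$ and $v$. Write the $j$th of these as $\sum_{i\neq j}h_{ji}a_i=0$, where the $h_{ji}$ are units of $\Lambda$. The projection $p_j$ forgetting the $j$th coordinate maps $L$ isomorphically onto the line in $\Pro^2$ with this equation. The points of that line with non-zero coordinates are the images of the points of $L^\circ$ and of $P_j$. Thus, if we replace elements of $F^\times$ by their symbols,
$$(p_{j*}[L]_F)(a)=[S_3]_F(h_ja)-\mathbf 1_{a=p_j(P_j)},\qquad a\in T_3.$$
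Pass to the limit and apply Lemma~\ref{isfield}. We see that $p_{j*}b$ is the characteristic function of the set $p_j(H_j\cap T_4)$, which consists of $Q-2$ points of a line, minus the characteristic function of one point. The lemma follows.
\end{proof}

Equip $\F^4$ with the non-degenerate symmetric bilinear form
$$va_0a_0'-ua_1a_1'+a_2a_2'-uva_3a_3',$$
and let $a^\perp$ be the plane orthogonal to a point $a$.

\begin{lem}\label{radon}
For all $a\in T_4$ we have $|b(a^\perp)-Q\,b(a)|\leq3$.
\end{lem}

\begin{proof}
Over $\Lambda$, consider the diagonal form with coefficients
$$c=(\tau-1,\,-\tau,\,1,\,-\tau(\tau-1)).$$
The identity
$$(\tau-1)xy-\tau(x-1)(y-1)+(x-\tau)(y-\tau)-\tau(\tau-1)=0$$
shows that $L$ is its own orthogonal complement. Hence a point of $\Pro^3(F)$ is orthogonal to $|F|+1$ points of $L(F)$ if it lies on $L$, and to exactly one point otherwise. Let us sum this over the $n_F^3$ points with non-zero coordinates and symbol $a$. Separating the contributions of $L^\circ$ and of $P_0,\dots,P_3$, and again replacing elements of $F^\times$ by their symbols, we find
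$$\sum_{a'\in T_4}[L]_F(a')\,[S_4]_F(caa')+n_F\sum_{j=0}^3[S_3]_F\big(p_j(caP_j)\big)=n_F^3+|F|\cdot[L]_F(a).$$
By Lemma~\ref{isfield}, the first sum tends to $b(a^\perp)$, and the second term tends to an integer between $0$ and $4$. The right hand side tends to $1+Q\,b(a)$.
\end{proof}

In view of \eqref{bound} and Lemmas~\ref{isfield}--\ref{radon}, Proposition~\ref{key} is reduced to the following statement.

\begin{prop}\label{finite}
There is an absolute constant $Q_0$ with the following property. Let $\F$ be a field with $Q\geq Q_0$ elements, let $u,v\in\F^\times$, and define $H_j$ by \eqref{planes}. Let $b:\Pro^3(\F)\to\Z$ be a function supported on $T_4$, such that
\begin{itemize}
\item[(a)] $b(T_4)=Q-3$, and $|\sum_a b(a)\chi(a)|\leq2\sqrt Q$ for every non-trivial character $\chi$ of $T_4$;
\item[(b)] $b(H_j)\in\{Q-2,Q-3\}$, and $|b(H)|\leq1$ for all other planes $H$ through $E_j$;
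\item[(c)] $|b(a^\perp)-Q\,b(a)|\leq3$ for all $a\in T_4$, where $\perp$ refers to some non-degenerate symmetric bilinear form.
\end{itemize}
Then $v=u-1$.
\end{prop}

\section{Proof of the finite statement}

Throughout this section $Q$ is sufficiently large, and all implied constants are absolute. By (a) and the Parseval formula, $\sum b^2<4Q+1$. Since $b$ takes integer values,
\begin{equation}\label{mass}
\sum|b|\leq\sum b^2\leq4Q,\qquad \max|b|\leq2\sqrt Q.
\end{equation}

\subsection{The support of $b$}
Denote the support of $b$ by $\Sigma$.

\begin{lem}\label{support}
The set $\Sigma$ is contained in a union of at most $84$ lines.
\end{lem}

\begin{proof}
By the weight of a set we mean the sum of $|b|$ over it. The total weight is at most $4Q$. Call a line \emph{heavy} if its weight is at least $Q/20$. Two lines have at most one common point. So the union of $81$ heavy lines would have weight at least
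$$\tfrac{81}{20}Q-\tbinom{81}{2}\cdot2\sqrt Q>4Q.$$
Hence there are at most $80$ heavy lines.

By (c), the plane $a^\perp$ has weight at least $Q-3$ for every $a\in\Sigma$. Choose a maximal subset $\Sigma_0\subset\Sigma$ such that $a^\perp\cap a'^\perp$ is not heavy for any distinct $a,a'\in\Sigma_0$. The planes attached to five points of $\Sigma_0$ would have a union of weight at least
$$5(Q-3)-10\cdot Q/20>4Q.$$
So $|\Sigma_0|\leq4$. If $a\in\Sigma-\Sigma_0$, then by maximality $a^\perp$ contains a heavy line $M$, and $a$ lies on the line $M^\perp$.
\end{proof}

Fix such a set $\mathcal M$ of lines. We may assume that each of them meets $T_4$. It then has at least $Q-3$ points in $T_4$.

\begin{lem}\label{constant}
For each $M\in\mathcal M$ there is an integer $n_M$ such that $b(a)=n_M$ for all but at most $84$ points $a\in M\cap T_4$.
\end{lem}

\begin{proof}
The planes $a^\perp$, $a\in M$, are the planes through the line $M^\perp$. A line different from $M^\perp$ lies in at most one of them. So for all but $84$ points $a\in M\cap T_4$, the plane $a^\perp$ contains no line of $\mathcal M$ except possibly $M^\perp$. For these $a$, it contains at most $84$ points of $\Sigma$ outside $M^\perp$. By (c) and \eqref{mass},
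$$Q\,b(a)=b(M^\perp)+O(\sqrt Q),$$
and this determines the integer $b(a)$.
\end{proof}

By \eqref{mass}, $(Q-O(1))\sum n_M^2\leq4Q$, and hence $\sum n_M^2\leq4$. The function $b-\sum n_M\mathbf 1_M$ is supported on $O(1)$ points, and its values are $O(\sqrt Q)$. Therefore, for every projective subspace $Z\subset\Pro^3(\F)$,
\begin{equation}\label{nz}
b(Z)=Q\,n(Z)+O(\sqrt Q),\qquad\text{where}\quad n(Z)=\sum_{M\in\mathcal M,\ M\subset Z}n_M.
\end{equation}
Taking $Z=\Pro^3(\F)$, we obtain $\sum n_M=1$. So $\sum n_M^2$ is odd, and equals $1$ or $3$. Thus the non-zero multiplicities $n_M$ are either a single $1$, or $1,1,-1$. By (b) and \eqref{nz}, for a plane $H$ through $E_j$,
\begin{equation}\label{nh}
n(H)=\begin{cases}1,&H=H_j,\\0,&H\neq H_j.\end{cases}
\end{equation}

\subsection{Proof of Proposition~\ref{finite}}
Suppose that $v\neq u-1$. If we omit the equation of $H_j$ from \eqref{planes}, the remaining three equations imply
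$$(v-u+1)a_j=0.$$
Hence no line of $\mathcal M$ lies in three of the planes $H_j$. On the other hand, by \eqref{nh} each of the four planes contains a line of multiplicity $1$. It follows that there are two lines $M_1,M_2$ of multiplicity $1$ and a line $M_3$ of multiplicity $-1$. Moreover, for some ordering $i,j,k,l$ of the indices,
$$M_1\not\subset H_i,\ H_j,\qquad M_2\not\subset H_k,\ H_l.$$

Let $H$ be a plane containing $M_1$ and $E_i$. Then $H\neq H_i$, so $n(H)=0$, and $H$ must contain $M_3$. Thus $M_1$ and $M_3$ span a plane, and this plane passes through $E_i$. For the same reason it passes through $E_j$. As it meets $T_4$, its equation is $a_k=\lambda a_l$ with $\lambda\neq0$. Similarly, $M_2$ and $M_3$ span a plane $a_i=\lambda'a_j$ with $\lambda'\neq0$. Consequently $M_3\cap T_4$ is a fiber of the surjective homomorphism
$$\kappa:T_4\to(\F^\times)^2,\qquad a\mapsto(a_i/a_j,\ a_k/a_l).$$
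By \eqref{nz}, the function $\kappa_*b$ takes the value $b(M_3)=-Q+O(\sqrt Q)$. But the Fourier coefficients of $\kappa_*b$ are among those of $b$. So (a) and the Parseval formula give $\sum(\kappa_*b)^2\leq4Q+1$. This is a contradiction.

This proves Proposition~\ref{finite}, and with it Proposition~\ref{key} and Theorem~\ref{main}.\qed

\begin{rem}
Condition (W2) was used only for Weil restrictions of the Jacobians of the curves $C_a$. These are twisted Fermat curves and intersections of two diagonal surfaces in $\Pro^3$.
\end{rem}

\section{Frobenius elements and Satake parameters}

In this section we restate Theorem~\ref{main} in the language of automorphic forms.

\subsection{The Langlands correspondence}
Let $U$ be a smooth geometrically connected affine curve over $\F_q$, and let $\mathbb A$ be the ring of adeles of its function field. Let $\mathfrak A$ be the set of cuspidal automorphic representations of the groups $GL_n(\mathbb A)$, $n\geq1$, with coefficients in $\ol\Q$, which are unramified on $U$ and have central character of finite order. For $\Pi\in\mathfrak A$ and a closed point $x\in U$, we view the Satake parameter $s_x(\Pi)$ as a multiset in $\ol\Q^{\,\times}$; a square root of $q$ is fixed for this purpose.

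We use the following theorem of Drinfeld \cite{Dr} and Lafforgue \cite{Laf}. For each embedding $\iota:\ol\Q\to\ol\Q_\ell$ there is a bijection $\Pi\mapsto\sigma_{\Pi,\iota}$ from $\mathfrak A$ to the set of irreducible $\ol\Q_\ell$--local systems on $U$ with determinant of finite order, such that the geometric Frobenius at $x$ has eigenvalues $\iota(s_x(\Pi))$ on $\sigma_{\Pi,\iota}$.

\subsection{A converse statement}
Let $\ga\in\pi_1(U)$ act on $\ol\F_q$ by $a\mapsto a^{q^d}$, where $d\geq1$.

\begin{thm}\label{satake}
The element $\ga$ is the Frobenius of a point of $U(\F_{q^d})$ if and only if for each $\Pi\in\mathfrak A$ there is a multiset $s_\ga(\Pi)$ in $\ol\Q$ with the following properties:
\begin{itemize}
\item[(1)] for all $\ell$ and $\iota$, the eigenvalues of $\ga^{-1}$ on $\sigma_{\Pi,\iota}$ are $\iota(s_\ga(\Pi))$;
\item[(2)] for every absolute value on $\ol\Q$ and every $C>0$, if $s_x(\Pi)$ is bounded by $C^{\deg x}$ for all $x\in U$, then $s_\ga(\Pi)$ is bounded by $C^d$.
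\end{itemize}
\end{thm}

\begin{proof}
If $\ga$ is the Frobenius of a point lying over $x$, we take for $s_\ga(\Pi)$ the $(d/\deg x)$th powers of the elements of $s_x(\Pi)$.

Conversely, assume (1) and (2). Let us verify (W2), with $q^d$ in place of $q$, for an abelian scheme $B$ over $U$. Let $V_\ell$ be the dual of $V_\ell B\otimes\ol\Q_\ell$. Each irreducible constituent of $V_\ell$ is a constant twist of a local system with determinant of finite order (\cite{De}, 1.3.4). So for one choice of $\ell$ and $\iota$ the semisimplification has the form
$$V_\ell^{ss}\simeq\bigoplus_i\sigma_{\Pi_i,\iota}\otimes\iota(c_i)^{\deg},\qquad \Pi_i\in\mathfrak A,\quad c_i\in\ol\Q^{\,\times}.$$
Here a power of each $c_i$ is a product of Frobenius eigenvalues of a fiber of $B$. This shows that $c_i$ is algebraic, and is a unit away from $q$. The characteristic polynomials of the Frobenius elements on $V_\ell$ are rational and independent of $\ell$. By the Chebotarev theorem, the same formula therefore holds for all $\ell$ and $\iota$.

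Let $P\in\ol\Q[T]$ be the monic polynomial whose roots are the elements of the multisets $c_i^ds_\ga(\Pi_i)$. By (1), $\iota(P)$ is the characteristic polynomial of $\ga$ on $V_\ell B$ for every $\ell$ and every $\iota$. Hence $P\in\Q[T]$.

By Weil's theorem, the elements of $c_i^{\deg x}s_x(\Pi_i)$ are algebraic integers of complex absolute value $q^{\deg x/2}$. By (2), the roots of $P$ are then algebraic integers of complex absolute value at most $q^{d/2}$. There are $2\dim B$ of them, where $\dim B$ is the relative dimension, and their product is $q^{d\dim B}$. So they all have absolute value exactly $q^{d/2}$, and Theorem~\ref{main} applies.
\end{proof}

\section{Complete curves and another open problem}

\subsection{} Condition (W2) makes sense for any connected scheme over $\F_q$. A complete curve of genus at least two carries many abelian schemes, for instance those given by the Kodaira--Parshin construction. This suggests the following.

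\begin{conj}\label{complete}
Let $X$ be a smooth, complete, geometrically connected curve of genus at least two over $\F_q$. A lift of the Frobenius to $\pi_1(X)$ which satisfies {\em (W2)} is the Frobenius of a point of $X(\F_q)$.
\end{conj}

By Theorem~\ref{main}, this is equivalent to the assertion that such an element lifts to a Weil element on some affine open subset of $X$. We do not know how to produce this lift.

\subsection{} At a place of bad reduction the Frobenius eigenvalues of an abelian variety may also have absolute value $1$ or $q$. Let us allow these values in (W2), and impose the resulting condition on all abelian varieties over a global field $K$. Does an element of $\on{Gal}(\ol K/K)$ satisfying it together with (W1) lie in a decomposition group? Our argument does not answer this, since it uses the bound \eqref{bound} for all non-trivial characters.

\end{document}
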